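\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The critical Schr\"odinger-Newton system]{A direct approach to the critical\\ Schr\"odinger-Newton system in dimension $N\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the existence and nonexistence theorems of Azzollini, d'Avenia and Vaira for a Schr\"odinger-Newton system with a critical nonlocal term. All the solutions come from one minimization problem, and nonexistence comes from the usual Pohozaev identity. The proofs also cover the resonance case in dimension five. As a complement, we find the exact range of existence of positive solutions in a three-dimensional ball.
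\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain, let $\lambda>0$ and put $p=2^*-1=\frac{N+2}{N-2}$. We study the system
\begin{equation}\label{pb}\tag{$\mathcal{SN}$}
\begin{cases}
-\Delta u=\lambda u+|u|^{p-2}u\,\phi&\text{in }\Omega,\\
-\Delta\phi=|u|^{p}&\text{in }\Omega,\\
u=\phi=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Eliminating $\phi$, one obtains a nonlocal counterpart of the problem
\begin{equation}\label{BN}
-\Delta u=\lambda u+|u|^{2^*-2}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Denote by $\sigma(-\Delta)=\{\lambda_1<\lambda_2<\dots\}$ the Dirichlet spectrum of $\Omega$. Problem \eqref{BN} was studied by Brezis and Nirenberg \cite{BrN} for $\lambda<\lambda_1$, and in \cite{CFP,GR,SWW}, among others, for $\lambda\ge\lambda_1$.

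Azzollini and d'Avenia \cite{AD} introduced \eqref{pb} and found a positive ground state in a three-dimensional ball for $\frac3{10}\lambda_1<\lambda<\lambda_1$. Azzollini, d'Avenia and Vaira \cite{ADV} enlarged this interval, proved nonexistence for small $\lambda$, and treated the dimensions $N\ge4$. Our purpose is to give a simpler proof of their three theorems \cite[Theorems 1.2--1.4]{ADV}, which we obtain in the following stronger form.

Solutions are weak solutions in $H^1_0(\Omega)\times H^1_0(\Omega)$. A solution is \emph{positive} if both its components are, and it is a \emph{ground state} if it has the least energy among the nontrivial solutions.

\begin{theorem}\label{T1}
Let $N=3$ and let $\Omega$ be a ball. Then \eqref{pb} has
\begin{enumerate}[label=(\roman*)]
\item a positive radial ground state if $\left(\frac14+\frac2{5\pi^2}\right)\lambda_1<\lambda<\lambda_1$;
\item no positive solution if $0<\lambda\le\frac3{2\pi^2}\lambda_1$.
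\end{enumerate}
\end{theorem}

In \cite{ADV} nonexistence is proved for $0<\lambda\le\lambda^*$, with an explicit $\lambda^*<\frac9{64}\lambda_1$. Since $\frac9{64}<\frac3{2\pi^2}$, that result is contained in (ii).

\begin{theorem}\label{T2}
Let $N\ge4$ and $\lambda\notin\sigma(-\Delta)$. Then \eqref{pb} has a ground state, which is positive if $\lambda<\lambda_1$ and changes sign if $\lambda>\lambda_1$.
\end{theorem}

\begin{theorem}\label{T3}
Let $N\ge5$ and $\lambda\in\sigma(-\Delta)$. Then \eqref{pb} has a sign changing ground state.
\end{theorem}

In \cite{ADV} the resonance case requires $N\ge6$, and the sign changing solutions are not shown to be ground states.

The proofs in \cite{ADV} rest on a Palais-Smale analysis, the mountain pass and linking theorems, the truncated eigenfunctions of \cite{GR}, an explicit integration of the second equation, moving planes, and weighted Pohozaev identities for radial solutions. None of these is needed here. We rely instead on three observations.

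First, the nonlocal term is a power of a strictly convex norm, so ground states can be found by minimizing a quotient, for every position of $\lambda$. This scheme is modelled on the one of Szulkin, Weth and Willem \cite{SWW} for \eqref{BN}, and compactness is recovered by Lieb's argument, as in \cite{BrN,BL}.

Second, the potential of a test function never has to be computed. Dirichlet's principle bounds the nonlocal term from below by means of an arbitrary trial potential. The bounds used in \cite{AD,ADV} correspond to multiples of $|u|$; choosing the trial potential independently of $u$ is what shortens the estimates. For $N\ge4$ we leave the eigenfunctions untruncated, as in \cite{CFP}, and we concentrate near the boundary, where they are small. This last choice gives the dimension $N=5$.

Third, Brezis and Nirenberg \cite{BrN} have a nonexistence argument for strictly starshaped domains of $\R^3$ which uses no symmetry. If one keeps track of its constants, it already gives Theorem \ref{T1}(ii).

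Section \ref{S2} contains the reduction and the existence criterion. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S4}. In Section \ref{S33}, which is not needed for these proofs, we close the gap between (i) and (ii) of Theorem \ref{T1}. To our knowledge this gap was still open.

\medskip
\noindent\textbf{Notations:} We write $H=H^1_0(\Omega)$, $\|u\|^2=\int|\nabla u|^2$, $|\cdot|_q$ for the $L^q$ norm and $t_+=\max\{t,0\}$. Integrals are over $\Omega$ unless otherwise stated, $B_r$ is the ball of radius $r$ about $0$, and $c,C$ are positive constants whose value may change. With $S$ the best Sobolev constant, we set
\[
A=S^{N/2},\qquad S_*=S^{\frac{p+1}p}=A^{\frac{p-1}p}.
\]
If $\Omega$ is a ball, $u^*$ is the Schwarz symmetrization of $|u|$. We use the classical facts $|u^*|_2=|u|_2$, $\|u^*\|\le\|u\|$ and $\int|fg|\le\int f^*g^*$ (see \cite{K}).

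\section{Preliminaries}\label{S2}

\subsection{The reduction method}
For $u\in H$ we have $|u|^p\in L^{(p+1)/p}\subset H^{-1}$, so there is a unique $\phi_u\in H$ with $-\Delta\phi_u=|u|^p$. If $u\ne0$, then $\phi_u>0$ by the strong maximum principle. Put
\[
Q(u)=\|u\|^2-\lambda|u|_2^2,\qquad D(u)=\|\phi_u\|^2,\qquad [u]=D(u)^{\frac1{2p}}.
\]
The functional $D$ is $C^1$, with $D'(u)h=2p\int\phi_u|u|^{p-2}uh$. Thus the solutions of \eqref{pb} are the pairs $(u,\phi_u)$ with $u$ a critical point of the energy
\[
I(u)=\frac12Q(u)-\frac1{2p}D(u).
\]

\begin{lemma}\label{L}
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item For all $u,\psi\in H$,
\begin{equation}\label{dir}
D(u)\ge2\int\psi|u|^p-\|\psi\|^2 .
\end{equation}
\item $[\,\cdot\,]$ is a strictly convex norm, and $S_*[u]^2\le\|u\|^2$. If $\Omega$ is a ball, then $[u]\le[u^*]$.
\item If $u_n\rightharpoonup u$ in $H$ and $u_n\to u$ a.e., then $[u_n]^2\le[u]^2+S_*^{-1}\|u_n-u\|^2+o(1)$.
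\end{enumerate}
\end{lemma}

\begin{proof}
Since $\int\psi|u|^p=\int\nabla\psi\cdot\nabla\phi_u$, (i) is the inequality $\|\phi_u-\psi\|^2\ge0$. For the same reason
\[
[u]^p=\max\Big\{\int\psi|u|^p:\ \psi\ge0,\ \|\psi\|\le1\Big\},
\]
and for $u\neq 0$ the maximum is attained at the positive function $\phi_u/\|\phi_u\|$. So $[\,\cdot\,]$ is a supremum of weighted $L^p$ seminorms, and it is a norm. Let $[u_1]=[u_2]=1$, $u_1\ne u_2$ and $u=\frac12(u_1+u_2)\neq0$. With the maximizing $\psi$ of $u$ we get $[u]^p<\frac12\int\psi(|u_1|^p+|u_2|^p)\le1$, which is strict convexity. The two inequalities in (ii) follow from the same formula, by the H\"older and Sobolev inequalities and by symmetrizing $\psi$ and $u$, respectively.

For (iii) we argue as in \cite{BL}. Let $r_n=u_n-u$. Then
\[
\big||u_n|^p-|r_n|^p\big|\le C\big(|u|^p+|r_n|^{p-1}|u|\big),
\]
and the $\frac{p+1}p$-th power of the right-hand side is uniformly integrable, by H\"older's inequality. By Vitali's theorem $|u_n|^p-|r_n|^p\to|u|^p$ in $L^{(p+1)/p}$, so $\phi_{u_n}-\phi_{r_n}\to\phi_u$ in $H$. Also $\phi_{r_n}\rightharpoonup0$, because this sequence is bounded and $r_n\to0$ in $L^p$. Hence $D(u_n)=D(u)+D(r_n)+o(1)$, and (iii) follows from (ii) and the subadditivity of $t\mapsto t^{1/p}$.
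\end{proof}

\subsection{The minimization problem}
Let $W$ be the span of the eigenfunctions with eigenvalue at most $\lambda$, so that $W=\{0\}$ if $\lambda<\lambda_1$, and let $V=W^\perp$. For $v\in V$ and $w\in W$,
\[
Q(v+w)=Q(v)+Q(w),\qquad Q(v)\ge c\|v\|^2,\qquad Q(w)\le0 .
\]
Define
\[
m(v)=\max_{u\in v+W}\frac{Q(u)}{[u]^2}\quad(v\notin W),\qquad\mu=\inf_{v\notin W}m(v).
\]
Since $m(tv+w)=m(v)$ for $t\ne0$ and $w\in W$, it is enough to consider $v\in V$ with $\|v\|=1$. For such $v$ the quotient is at least $cS_*$ at $u=v$, and it is at most $[u]^{-2}$, which tends to $0$ at infinity in $v+W$. Hence the maximum exists and $\mu>0$.

\begin{proposition}\label{P}
Suppose that there is $v\in H$ such that
\begin{equation}\label{crit}
Q(u)_+^p<A^{p-1}D(u)\qquad\text{for every }u\in v+W.
\end{equation}
Then \eqref{pb} has a ground state. For $\lambda<\lambda_1$ it can be taken positive, and also radial if $\Omega$ is a ball. For $\lambda\ge\lambda_1$ every nontrivial solution changes sign.
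\end{proposition}

\begin{proof}
\emph{Step 1: $\mu$ is attained.} Condition \eqref{crit} fails at $u=0$, so $v\notin W$, and \eqref{crit} says that $m(v)<S_*$. Thus $\mu<S_*$. Take $v_n\in V$ with $\|v_n\|=1$ and $m(v_n)\to\mu$. We may assume that $v_n\to\bar v\in V$ weakly in $H$, strongly in $L^2$ and a.e. Then $\|v_n-\bar v\|^2\to\ell:=1-\|\bar v\|^2$. Passing to the limit in $Q(v_n+w)\le m(v_n)[v_n+w]^2$ with Lemma \ref{L}(iii), we get
\[
Q(\bar v+w)+\Big(1-\frac\mu{S_*}\Big)\ell\le\mu[\bar v+w]^2\qquad\text{for every }w\in W.
\]
The choice $w=0$ shows that $\bar v\ne0$, and then $m(\bar v)=\mu$.

\emph{Step 2: every minimizer $\bar v$ gives a solution.} This is the usual envelope argument. Let $F=Q-\mu[\,\cdot\,]^2$. On each affine space $z+W$ the function $F$ is strictly concave, by Lemma \ref{L}(ii), and it takes a nonnegative value, by the definition of $\mu$ (or because $F(0)=0$, if $z\in W$). On $\bar v+W$ its maximum is $0$, attained at a single point $u\neq0$.

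Fix $h\in H$. For $0<s<1$ choose $w_s\in W$ with $F(u+sh+w_s)\ge0$. The $w_s$ are bounded, because $F(z+w)\le\|z\|^2-\mu[z+w]^2$ for $z\in H$, $w\in W$. Any limit point $w$ of $w_s$ as $s\to0$ satisfies $F(u+w)\ge0$, so $w_s\to0$. Since $F(u+w_s)\le0$, the mean value theorem gives, for small $s$, some $s'\in(0,s)$ with $F'(u+s'h+w_s)h\ge0$. Letting $s\to0$ we obtain $F'(u)h\ge0$ for every $h$. Thus $F'(u)=0$, that is,
\[
-\Delta u-\lambda u=\mu[u]^{2-2p}\phi_u|u|^{p-2}u .
\]
After multiplying $u$ by a positive constant we have $[u]^{2p-2}=\mu$, and $u$ is a solution.

\emph{Step 3: $u$ is a ground state.} Let $z$ be any nontrivial critical point of $I$ and let $\theta=[z]^{2p-2}$. Then $Q(z)=D(z)>0$, so $z\notin W$ and $I(z)=\frac{p-1}{2p}\theta^{p/(p-1)}$. The function $Q-\theta[\,\cdot\,]^2$ is concave on $z+W$ and vanishes at $z$ together with its derivative. Hence $\theta=m(z)\ge\mu$, that is, $I(z)\ge I(u)$.

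\emph{Step 4: the sign.} If $\lambda<\lambda_1$, then $u$ is a positive multiple of $\bar v$. We may replace $\bar v$ by $|\bar v|$, or by $\bar v^*$ in a ball, as this does not increase $Q/[\,\cdot\,]^2$. Then $u>0$ by the strong maximum principle. Finally, if $z$ is a nontrivial solution of constant sign, say $z\ge0$, testing with the first eigenfunction $e_1>0$ gives $(\lambda_1-\lambda)\int ze_1=\int\phi_zz^{p-1}e_1>0$. So $\lambda<\lambda_1$.
\end{proof}

We shall verify \eqref{crit} with the Aubin-Talenti functions
\[
U_\e(x)=\bigg(\frac{\sqrt{N(N-2)}\,\e}{\e^2+|x|^2}\bigg)^{\frac{N-2}2},\qquad-\Delta U_\e=U_\e^p,\qquad\int_{\R^N}U_\e^{p+1}=A .
\]
If $\zeta$ is Lipschitz and vanishes on $\partial\Omega$, testing the equation of $U_\e$ with $\zeta^2U_\e$ gives
\begin{equation}\label{gs}
\|\zeta U_\e\|^2=\int\zeta^2U_\e^{p+1}+\int|\nabla\zeta|^2U_\e^2 .
\end{equation}

\section{The dimension $N=3$: positive solutions}\label{S3}

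Here $p=5$. The change $(u,\phi)\mapsto R^{1/2}(u,\phi)(R\,\cdot)$ reduces $B_R$ to $B_1$ and preserves $\lambda/\lambda_1$ and the energy. So we take $\Omega=B_1$, $\lambda_1=\pi^2$, and we write $r=|x|$.

\subsection{An existence result}\label{S31}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Let $\lambda<\pi^2$, so that $W=\{0\}$. Put $\kappa=4\sqrt3\,\pi$ and $\beta_\e=\int rU_\e^6$. By scaling, $\beta_\e=O(\e)$, $\int r^2U_\e^6=O(\e^2)$ and $\int U_\e^6=A+O(\e^3)$. Hence, for smooth $g$ on $[0,1]$,
\begin{gather*}
\int g(r)U_\e^6=g(0)A+g'(0)\beta_\e+O(\e^2),\\
\int g(r)U_\e^2=\kappa\e\int_0^1\frac{g(r)\,r^2}{\e^2+r^2}\,dr=\kappa\e\int_0^1g\,dr+o(\e).
\end{gather*}
Take a smooth $\varphi\ge0$ on $[0,1]$ with $\varphi(0)=1$ and $\varphi(1)=0$, and set
\[
v=\varphi(r)U_\e,\qquad q=\int_0^1(\varphi'^2-\lambda\varphi^2)\,dr .
\]
By \eqref{gs}, and by \eqref{dir} with $\psi=(1-r)U_\e$,
\begin{align*}
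Q(v)&=\int\varphi^2U_\e^6+\int(\varphi'^2-\lambda\varphi^2)U_\e^2=A+2\varphi'(0)\beta_\e+\kappa q\e+o(\e),\\
D(v)&\ge\int\big(2(1-r)\varphi^5-(1-r)^2\big)U_\e^6-\int U_\e^2=A+10\varphi'(0)\beta_\e-\kappa\e+o(\e).
\end{align*}
Therefore $A^{-4}Q(v)^5-D(v)\le(5q+1)\kappa\e+o(\e)$, and Proposition \ref{P} applies whenever
\begin{equation}\label{q}
5q+1<0 .
\end{equation}
For $\varphi(r)=\cos\frac{\pi r}2$ we have $q=\frac12\big(\frac{\pi^2}4-\lambda\big)$, and \eqref{q} reads $\lambda>\frac{\pi^2}4+\frac25$.
\end{proof}

\subsection{A nonexistence result}\label{S32}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Let $(u,\phi)$ be a positive solution. The first equation is $-\Delta u=(\lambda+u^3\phi)u$, with a coefficient in $L^{3/2}$. By the Brezis-Kato theorem \cite{BK}, $u$ then lies in every $L^t$, $t<\infty$, and elliptic regularity gives $u,\phi\in C^2(\overline{B_1})$.

We recall the Pohozaev identity for \eqref{pb} (cf.\ \cite{AD}). Put $Lz=2x\cdot\nabla z+z$. For $z\in C^2(\overline{B_1})$ vanishing on the boundary, Rellich's identity reads $\int\Delta z\,Lz=\int_{\partial B_1}z_\nu^2$. Apply it to $\phi$ and use $5u^4\phi\,Lu+u^5L\phi=2\operatorname{div}(x\,u^5\phi)$. This gives
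\begin{equation}\label{poh}
\int u^4\phi\,Lu=\frac15\int_{\partial B_1}\phi_\nu^2\ge\frac1{20\pi}\Big(\int u^5\Big)^2>0,
\end{equation}
by the Cauchy-Schwarz inequality and the divergence theorem. Now apply it to $u$, and note that $\int uLu=-2|u|_2^2$. With $M=\int(-\Delta u)$ we get
\begin{equation}\label{low}
2\lambda|u|_2^2=\int_{\partial B_1}u_\nu^2+\int u^4\phi\,Lu>\frac{M^2}{4\pi}.
\end{equation}

For an upper bound we use a classical estimate of $u^*$ (cf.\ \cite{Ta}), whose proof we include. Fix $r\in(0,1)$ and let $t=u^*(r)$. Since $-\Delta u\ge0$,
\[
4\pi\int_r^1s^2|(u^*)'|^2\,ds=\|\min\{u^*,t\}\|^2\le\|\min\{u,t\}\|^2=\int\min\{u,t\}(-\Delta u)\le tM .
\]
By the Cauchy-Schwarz inequality, $t^2=\big(\int_r^1(u^*)'ds\big)^2\le\big(\frac1r-1\big)\frac{tM}{4\pi}$. So $ru^*(r)\le\frac M{4\pi}(1-r)$, and
\[
|u|_2^2=|u^*|_2^2\le\frac{M^2}{4\pi}\int_0^1(1-r)^2\,dr=\frac{M^2}{12\pi}.
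\]
Comparing with \eqref{low}, we conclude that $\lambda>\frac32$.
\end{proof}

\subsection{A complement: the exact threshold}\label{S33}
In this subsection only, we use Troy's symmetry theorem \cite{Tr}. It states that if $u_1,\dots,u_n$ are $C^2$ in a closed ball, positive inside and zero on the boundary, and solve $-\Delta u_i=f_i(u_1,\dots,u_n)$ with $f_i\in C^1$ and $\partial_jf_i\ge0$ for $j\ne i$, then they are radial.

The function $k\cot k$ is strictly decreasing on $(0,\pi)$. Let $k_0\approx1.689$ be the point of this interval where $5k\cot k+1=0$.

\begin{proposition}
Problem \eqref{pb} in $B_1\subset\R^3$ has a positive solution if and only if $k_0^2<\lambda<\pi^2$.
\end{proposition}

\begin{proof}
By Step 4 in the proof of Proposition \ref{P}, we may assume $\lambda=k^2$ with $0<k<\pi$. For $\varphi(r)=\sin(k(1-r))/\sin k$ we have $q=k\cot k$, so \eqref{q} gives existence when $k>k_0$.

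Conversely, let $(u,\phi)$ be a positive solution and let $f=u^4\phi$. Since $(-\Delta+u^4)(u-\phi)=\lambda u>0$, the maximum principle gives $u>\phi$. Then \eqref{poh} yields
\begin{equation}\label{fl}
\int f\,Lu>\frac1{20\pi}\Big(\int f\Big)^2 .
\end{equation}
By Troy's theorem $u$ and $f$ are radial, so $-(ru)''-k^2ru=rf$. Hence $u(x)=\int K(|x|,|y|)f(y)\,dy$, where $K$ is symmetric and, for $r\le s$,
\[
K(r,s)=\frac{a(r)b(s)}{4\pi k\sin k},\qquad a(r)=\frac{\sin(kr)}r,\qquad b(s)=\frac{\sin(k(1-s))}s .
\]
We have $0<a\le k$, $a'\le0$ and $b\ge0$. So for $r<s$, and then by symmetry for $r\ne s$,
\[
(r\partial_r+s\partial_s+1)K\le\frac{(-k\cot k)_+}{4\pi},
\]
because $(r\partial_r+s\partial_s+1)(ab)=ra'(r)b(s)-k\,a(r)\cos(k(1-s))\le k^2(-\cos k)_+$. Using the symmetry of $K$ once more,
\[
\int f\,Lu=\iint\big((r\partial_r+s\partial_s+1)K\big)(|x|,|y|)\,f(x)f(y)\,dx\,dy\le\frac{(-k\cot k)_+}{4\pi}\Big(\int f\Big)^2 .
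\]
Together with \eqref{fl} this gives $-k\cot k>\frac15$, that is, $k>k_0$.
\end{proof}

\section{The dimensions $N\ge4$}\label{S4}

By Proposition \ref{P}, Theorems \ref{T2} and \ref{T3} follow once we find $v$ satisfying \eqref{crit}. One estimate serves for both.

\subsection{The test function}
Fix $\eta\in C_c^\infty(\Omega)$ with $\eta\ge0$ and $\|\eta\|=1$. The space $W$ is finite dimensional and its elements are real analytic in $\Omega$, so
\begin{equation}\label{eta}
\int\eta|w|^p\ge c\|w\|^p\qquad\text{for }w\in W.
\end{equation}
Fix also $\zeta\in C^\infty_c(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Let $d\in(0,1)$ be so small that $\eta$ vanishes within distance $2d$ of $\partial\Omega$, and take $x_d\in\Omega$ at distance $d$ from $\partial\Omega$. For $0<\e\le d/2$ set
\[
v(x)=\zeta\Big(\frac{x-x_d}d\Big)U_\e(x-x_d),\qquad\delta=\Big(\frac\e d\Big)^{N-2},\qquad\tau=\e^{\frac{N-2}2}d .
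\]
Note that $\tau^2\le\delta\le1$ and that $v$ and $\eta$ have disjoint supports. Below, $c$ and $C$ do not depend on $\e$, $d$ or $w$. From \eqref{gs}, the bound $U_\e\le C\e^{(N-2)/2}|x|^{2-N}$ and scaling, we get
\begin{gather}
\|v\|^2\le A+C\delta,\qquad\int v^{p+1}\ge A-C\delta,\qquad\int(v+v^p)\le C\e^{\frac{N-2}2},\label{est}\\
|v|_2^2\ge\e^2\int_{B_{d/(2\e)}}U_1^2\ge c\e^2 .\label{mass}
\end{gather}

\begin{lemma}\label{key}
If $w\in W$ and the inequality in \eqref{crit} fails at $u=v+w$, then
\begin{equation}\label{main}
\lambda|v|_2^2\le C\delta+C\tau\|w\|+Q(w)-c\|w\|^{2p}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $w$ and $\Delta w+\lambda w$ belong to the finite dimensional space $W\subset C^1(\overline\Omega)$ and vanish on $\partial\Omega$. So they are bounded by $Cd\|w\|$ on the support of $v$, and by \eqref{est}
\[
\Big|\int v(\Delta w+\lambda w)\Big|+\Big|\int v^pw\Big|\le C\tau\|w\| .
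\]
Put $\alpha=\delta+\tau\|w\|$. Expanding the quadratic form, we have
\begin{equation}\label{Q}
Q(u)\le A+C\alpha-\lambda|v|_2^2+Q(w).
\end{equation}
Next use \eqref{dir} with $\psi=v+t\eta$, where $t=\int\eta|w|^p$. The convexity inequality $|v+w|^p\ge v^p+pv^{p-1}w$ and \eqref{eta} give
\begin{equation}\label{D}
D(u)\ge2\int v|v+w|^p-\|v\|^2+t^2\ge A-C\alpha+c\|w\|^{2p}.
\end{equation}
Since \eqref{crit} fails at $u$, we have $Q(u)\ge0$ and $D(u)\le A^{1-p}Q(u)^p$. Also $Q(u)\le A+C\alpha$ by \eqref{Q}. Hence
\[
D(u)-Q(u)\le\max_{0\le s\le A+C\alpha}\big(A^{1-p}s^p-s\big)\le C(\alpha+\alpha^p).
\]
Inserting \eqref{Q} and \eqref{D}, and using $\delta\le1$, we find
\[
\lambda|v|_2^2-Q(w)+c\|w\|^{2p}\le C\big(\delta+\tau\|w\|+\tau^p\|w\|^p\big).
\]
Finally $C\tau^p\|w\|^p\le\frac c2\|w\|^{2p}+C'\tau^{2p}$ and $\tau^{2p}\le\delta$, which proves \eqref{main}.
\end{proof}

\subsection{The nonresonance case}

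\begin{proof}[Proof of Theorem \ref{T2}]
As $\lambda\notin\sigma(-\Delta)$, we have $Q(w)\le-c\|w\|^2$ on $W$. So \eqref{main} implies $|v|_2^2\le C(\delta+\tau^2)\le C\delta$, and by \eqref{mass}
\[
\int_{B_{d/(2\e)}}U_1^2\le Cd^{2-N}\e^{N-4}.
\]
Fix $d$ and let $\e\to0$. If $N\ge5$, the right-hand side tends to $0$ while the left-hand side increases. If $N=4$, the right-hand side is constant while the left-hand side diverges. In both cases the inequality is false for small $\e$, and $v$ satisfies \eqref{crit}.
\end{proof}

\subsection{The resonance case}

\begin{proof}[Proof of Theorem \ref{T3}]
We now use only $Q(w)\le0$. By Young's inequality and \eqref{mass}, \eqref{main} implies
\[
\e^2\le C(\delta+\tau^\gamma),\qquad\text{where }\gamma=\frac{2p}{2p-1}=\frac{2(N+2)}{N+6}.
\]
Choose $d=\e^{1/4}$. Since $N\ge5$, we have $\delta\le\e^{9/4}$, $\tau\le\e^{7/4}$ and $\gamma\ge\frac{14}{11}$. Therefore $\e^2\le C(\e^{9/4}+\e^{49/22})$, which is false for small $\e$. Again $v$ satisfies \eqref{crit}.
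\end{proof}

\end{document}
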